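\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The entropy production required for long-range order in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Mermin--Wagner theorem forbids the breaking of a continuous symmetry in two dimensions at thermal equilibrium, but it does not apply to driven systems such as flocks. We determine how much dissipation is needed to evade it. We consider planar spins subject to thermal noise and to local, rotation invariant torques that need not derive from an energy. The spins are carried by particles of bounded density, which may move in any way. In every state of such a system the order parameter is at most $C\sigma^{\eta/8}$, up to a finite size term, where $\sigma$ is the entropy production per particle and $\eta$ is the spin wave exponent. Steady states of two rapidly sliding layers show that the power $\eta/8$ is optimal to leading order at low temperature. Using the large deviations rate function for the empirical measure, we also show that the polar order of a flock of hard disks vanishes at least as fast as a power of the self-propulsion speed.
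\end{abstract}

\section{Introduction}

It was shown in \cite{hoh,merwag} that a two dimensional system with short range interactions cannot break a continuous symmetry at thermal equilibrium, and McBryan and Spencer \cite{mcbspe} strengthened this to a power law bound on correlations. Away from equilibrium the conclusion is understood to fail. Simulations and hydrodynamic theories find long-range order in flocks \cite{vic,tontu}, in two-temperature models \cite{basrac}, under shear \cite{nakminsas} and with nonmutual torques \cite{dad}. Tasaki \cite{tas} proved that mobility alone is not responsible, by extending the equilibrium results to moving hard-core particles in a Gibbs state. He posed the problem of understanding rigorously what violation of detailed balance can lead to symmetry breaking.

The usual measure of such a violation is the entropy production. It has been computed, numerically or within approximations, for a number of flocking models \cite{borfodcat,yutu,agr}. For certain translation invariant lattice dynamics its vanishing is known to imply reversibility \cite{maeredver}, and lower bounds on it in terms of the Markov length of a steady state are discussed in \cite{gop}. To our knowledge no general inequality between entropy production and the order parameter has been available. In this paper we find the least entropy production that is compatible with a given degree of order.

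The first of our two main results is a Mermin--Wagner theorem that holds arbitrarily far from equilibrium. For $N$ planar spins with local, rotation invariant torques of stiffness $\beta$, the order parameter $m$ and the entropy production per particle $\sigma$ satisfy
\[
m\leq C\left(\sigma^{\eta/8}+N^{-\eta/(4+\eta)}\right),\qquad\eta=\frac{1}{2\pi\beta}.
\]
Thus long-range order requires extensive dissipation, with $\sigma\geq c\,m^{16\pi\beta}$ in the limit of a large system. We do not assume that the torques have a potential or that the state is stationary or homogeneous, and the law of motion of the particles is arbitrary. We do need thermal noise on each spin and, as in \cite{tas}, a bound on the local density. As an application we show that if the equilibrium model of \cite{tas} is given a self-propulsion speed $\gamma$, then its polar order is at most $C\gamma^{\eta/8}$ in the same limit.

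The second result is that the exponent is correct. We construct steady states with $m\geq c\,\sigma^{(1+o(1))\eta/8}$ for arbitrarily small $\sigma$ and arbitrarily large $N$, where $o(1)$ refers to $\beta\rightarrow\infty$. They consist of two weakly coupled layers that slide past each other, in the manner of the Ising models of magnetic friction in \cite{huc}. The sliding rate in this construction depends on $N$. We do not prove that any particular flock with bounded speed is ordered, and whether the exponent is attained by such a flock remains open.

The equilibrium proofs deform a Gibbs density, either by rotating concentric shells \cite{dobshl,iofshlvel} or by translating the angles into the complex plane \cite{mcbspe}. No such density is available here. We keep the shells, and replace the complex translation by one integration by parts on each shell, with an error that is controlled by $\sigma$. The argument works out to the distance $\sigma^{-1/4}$, and $\sigma^{\eta/8}$ is the magnetization that spin wave theory predicts for an equilibrium system of that size.

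Section \ref{sec:model} describes the systems and defines the entropy production. The bound on the order parameter is proved in Section \ref{sec:bound}. In Section \ref{sec:LD} it is used to estimate the large deviations of weakly driven flocks, and Section \ref{sec:sharp} shows that the exponent is optimal. Two ancillary lemmas are proved in the appendix.

\section{Spin systems in a moving environment}
\label{sec:model}

\subsection{Dynamics and assumptions}

Let $L$ be a positive integer, and partition the torus $\mathbb{R}^{2}/L\mathbb{Z}^{2}$ into half-open unit squares, which we call cells. We write $x-y$ for a shortest vector from $y$ to $x$. There are $N$ particles, and the state of the system is a pair $(\xi,\theta)$. Here $\theta\in(\mathbb{R}/2\pi\mathbb{Z})^{N}$ lists the angles of the spins. The environment $\xi$ takes values in a Polish space and contains all other variables. In particular, the positions $x_{j}=x_{j}(\xi)$ are measurable functions of $\xi$. The dynamics we have in mind have a generator of the form
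\begin{equation}
\mathcal{L}=\sum_{j=1}^{N}\left(\partial_{j}^{2}+b_{j}(\xi,\theta)\partial_{j}\right)+\mathcal{A},\qquad\partial_{j}=\frac{\partial}{\partial\theta_{j}},
\label{eq:gen}
\end{equation}
where the temperature has been absorbed in the torques $b_{j}$. The operator $\mathcal{A}$ moves the environment, in a way that may depend on $\theta$. Our assumptions concern only the positions and the torques.

\begin{condition}
\label{cond}
The $b_{j}$ are measurable, and $C^{2}$ in $\theta$. There are constants $n,R,K\geq1$ and $\beta\geq1/(2\pi)$, with $L>2R$, such that the following hold for all $(\xi,\theta)$.
\begin{enumerate}
\item[(a)] Each cell contains at most $n$ particles.
\item[(b)] $b_{j}(\xi,\cdot)$ depends only on the $\theta_{k}$ with $|x_{k}-x_{j}|\leq R$, and is unchanged when the same constant is added to all angles.
\item[(c)] $|b_{j}|$, $|\partial_{k}b_{j}|$ and $|\partial_{k}\partial_{l}b_{j}|$ are at most $K$.
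\item[(d)] For every cell $Q$ and unit vector $e$,
\[
\frac{1}{2}\sum_{j:x_{j}\in Q}\sum_{k}(\partial_{k}b_{j})^{+}\left(e\cdot(x_{k}-x_{j})\right)^{2}\leq\beta.
\]
\end{enumerate}
\end{condition}

Parts (a)--(c) imply (d) for some $\beta$, and so (d) only serves to name the stiffness. For the XY model on the square lattice, $b_{j}=\beta\sum_{k\sim j}\sin(\theta_{k}-\theta_{j})$ and (d) holds with the inverse temperature $\beta$. We set
\[
\eta\doteq\frac{1}{2\pi\beta}\in(0,1],
\]
which in that case is the exponent of the McBryan--Spencer bound on the two point function. Note that we do not require $\partial_{k}b_{j}=\partial_{j}b_{k}$. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $n,R,K$ and $\beta$, and that may change from line to line.

\subsection{Order and entropy production}

Let $\nu$ be a probability measure on the state space, with expectation $E$. Its order parameter is
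\[
m(\nu)\doteq\left(E|M|^{2}\right)^{1/2},\qquad M\doteq\frac{1}{N}\sum_{j}e^{i\theta_{j}}.
\]
Suppose first that $\theta$ has a smooth positive density $\rho$ given $\xi$. The mean local velocity of the $j$th angle is then $v_{j}=b_{j}-\partial_{j}\log\rho$, and the angles produce entropy at the rate $\sum_{j}Ev_{j}^{2}$ \cite{sei}. When the environment is driven by its own noise, the total entropy production is the sum of this rate and a nonnegative contribution from $\mathcal{A}$ \cite{horesp}. A lower bound on the angular part is therefore also a lower bound on the total.

To avoid regularity assumptions we use the dual form of this definition. A \emph{test function} is a bounded measurable function of $(\xi,\theta)$ that is $C^{1}$ in $\theta$ with bounded gradient. The entropy production per particle is
\begin{equation}
\sigma(\nu)\doteq\frac{1}{N}\sup\sum_{j}E\left[2(\partial_{j}G_{j}+b_{j}G_{j})-G_{j}^{2}\right],
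\label{eq:sigma}
\end{equation}
where the supremum is over real test functions $G_{1},\dots,G_{N}$. Integration by parts shows that this is $N^{-1}\sum_{j}Ev_{j}^{2}$ in the smooth case. Whenever $\sigma(\nu)<\infty$, the Riesz representation theorem gives real $v_{j}\in L^{2}(\nu)$ such that
\begin{equation}
E[\partial_{j}G+b_{j}G]=E[v_{j}G],\qquad\sum_{j}Ev_{j}^{2}=N\sigma(\nu),
\label{eq:ibp}
\end{equation}
for all real or complex test functions $G$. This is the only property of $\nu$ that will be used in the next section.

\section{A bound on the order parameter}
\label{sec:bound}

The following is the main result of the paper.

\begin{theorem}
\label{thm:main}
Assume Condition \ref{cond}. There is $C_{1}=C_{1}(n,R,K,\beta)$ such that for every probability measure $\nu$,
\[
m(\nu)\leq C_{1}\left(\sigma(\nu)^{\eta/8}+N^{-\eta/(4+\eta)}\right).
\]
\end{theorem}

\begin{remark}
The theorem applies to the law of \eqref{eq:gen} at any time and to any stationary law, whatever $\mathcal{A}$ may be. If the true torques are $b_{j}+f_{j}$, with $f_{j}$ bounded but not necessarily local or rotation invariant, then $\sigma(\nu)$ is at most twice the sum of the true entropy production per particle and $N^{-1}\sum_{j}Ef_{j}^{2}$.

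The proof is unchanged if the terms of $M$ are multiplied by weights of modulus at most one that depend on $\xi$. This covers spins on a sphere. One takes $\theta_{j}$ to be the azimuth in a coordinate plane, puts the other coordinates into $\xi$, and lets $b_{j}$ be the inner product of the drift with the vector field $\partial_{j}$. Since this field has length at most one, \eqref{eq:sigma} is at most the entropy production per particle of the spherical diffusion.
\end{remark}

We write $m=m(\nu)$ and $\sigma=\sigma(\nu)$, and can assume $\sigma<\infty$. The proof needs two lemmas. The first says that the torques must be nearly conservative where $\nu$ has its mass. Let
\[
\omega_{jk}\doteq\partial_{k}b_{j}-\partial_{j}b_{k},
\]
which vanishes unless $|x_{j}-x_{k}|\leq R$.

\begin{lemma}
\label{lem:curl}
We have $\sum_{j,k}E\omega_{jk}^{2}\leq CN\sigma^{1/2}$.
\end{lemma}

\begin{proof}
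Let $\nabla_{j}G=\partial_{j}G+b_{j}G$. If $G$ is $C^{2}$ in $\theta$ with bounded derivatives, then $\nabla_{j}G$ is a test function and $\nabla_{k}\nabla_{j}G-\nabla_{j}\nabla_{k}G=\omega_{jk}G$. By \eqref{eq:ibp},
\[
E[\omega_{jk}G]=E[v_{k}\nabla_{j}G-v_{j}\nabla_{k}G].
\]
Mollification in $\theta$ and dominated convergence extend this to every test function, and we take $G=\omega_{jk}$. Parts (b) and (c) of Condition \ref{cond} give
\[
E\omega_{jk}^{2}\leq CE\left[(|v_{j}|+|v_{k}|)1_{\{|x_{j}-x_{k}|\leq R\}}\right].
\]
By part (a) the sum over $j$ and $k$ is at most $C\sum_{j}E|v_{j}|\leq CN\sigma^{1/2}$.
\end{proof}

Next we introduce the shells. Fix a particle $p$ and an integer $s\geq s_{0}$, where $s_{0}\geq2R$ is a sufficiently large constant, and suppose that
\begin{equation}
(s+1)^{2}+2R+2<L/2.
\label{eq:fits}
\end{equation}
Let $\varphi_{s}$ be the continuous function that equals $1$ on $[0,s^{2}+2R]$, vanishes on $[(s+1)^{2},\infty)$, and is linear in between. With $a_{j}\doteq\varphi_{s}(|x_{j}-x_{p}|)$, define
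\[
D_{s}\doteq\sum_{j}a_{j}\partial_{j},\qquad B_{s}\doteq\sum_{j}a_{j}b_{j},\qquad V_{s}\doteq\sum_{j}a_{j}v_{j}.
\]
The $a_{j}$ do not depend on $\theta$, and so \eqref{eq:ibp} applied to $a_{j}G$ yields
\begin{equation}
E[D_{s}G+B_{s}G]=E[V_{s}G].
\label{eq:ibpshell}
\end{equation}
Rotation invariance implies $\sum_{k}\partial_{k}b_{j}=0$. Hence
\begin{equation}
D_{s}B_{s}=\sum_{j,k}a_{j}(a_{k}-a_{j})\partial_{k}b_{j}=-W_{s}+Z_{s},
\label{eq:DB}
\end{equation}
where
\[
W_{s}\doteq\frac{1}{2}\sum_{j,k}(a_{k}-a_{j})^{2}\partial_{k}b_{j},\qquad Z_{s}\doteq\frac{1}{4}\sum_{j,k}(a_{k}^{2}-a_{j}^{2})\omega_{jk}.
\]
Here we used $2a_{j}(a_{k}-a_{j})=-(a_{k}-a_{j})^{2}+(a_{k}^{2}-a_{j}^{2})$, and antisymmetrized the second sum in $j$ and $k$. All of these quantities depend on $p$. For such a family $X=(X^{p})$ let $\Vert X\Vert_{\ast}^{2}\doteq N^{-1}\sum_{p}E|X^{p}|^{2}$.

\begin{lemma}
\label{lem:shell}
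Let $s\geq s_{0}$ satisfy \eqref{eq:fits}.
\begin{enumerate}
\item[(i)] $B_{s}$ and $W_{s}$ are invariant under a common rotation of the angles, and depend only on the angles of particles within distance $(s+1)^{2}+2R$ of $x_{p}$.
\item[(ii)] $W_{s}\leq\pi\beta s+C$ and $|W_{s}|\leq Cs$.
\item[(iii)] $\Vert V_{s}\Vert_{\ast}\leq Cs^{4}\sigma^{1/2}$ and $\Vert Z_{s}\Vert_{\ast}\leq Cs^{2}\sigma^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|x_{j}-x_{k}|\leq R$ and $a_{j}\neq a_{k}$, then $x_{j}$ lies in the annulus
\[
A_{p}\doteq\left\{x:s^{2}+R\leq|x-x_{p}|\leq(s+1)^{2}+R\right\}.
\]
Part (i) follows from this and Condition \ref{cond}(b).

The cells that meet $A_{p}$ are contained in the annulus obtained by moving each boundary circle a distance $2$ away from $A_{p}$. Comparing areas, there are at most $4\pi s^{3}+Cs^{2}$ of them. For each such cell $Q$, let $e_{Q}$ be the unit vector that points from $x_{p}$ to some point of $Q\cap A_{p}$. If $x_{j}\in Q$ and $|x_{k}-x_{j}|\leq R$, then the gradient of $x\mapsto|x-x_{p}|$ differs from $e_{Q}$ by at most $Cs^{-2}$ on the segment from $x_{j}$ to $x_{k}$. The Lipschitz constant of $\varphi_{s}$ is $1/w$, where $w=2s+1-2R\geq s$. Therefore
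\[
(a_{k}-a_{j})^{2}\leq w^{-2}\left(\left(e_{Q}\cdot(x_{k}-x_{j})\right)^{2}+Cs^{-2}\right).
\]
Each particle has at most $C$ others within distance $R$, so Condition \ref{cond}(c) and (d) give
\[
W_{s}\leq w^{-2}(4\pi s^{3}+Cs^{2})(\beta+Cs^{-2})\leq\pi\beta s+C.
\]
The sum that defines $W_{s}$ has at most $Cs^{3}$ nonzero terms, each of modulus at most $Cs^{-2}$, and this completes the proof of (ii).

A disk of radius $(s+1)^{2}$ contains at most $Cs^{4}$ particles. By the Cauchy--Schwarz inequality,
\[
V_{s}^{2}\leq Cs^{4}\sum_{j}1_{\{|x_{j}-x_{p}|\leq(s+1)^{2}\}}v_{j}^{2}.
\]
When we sum over $p$ each $j$ is counted at most $Cs^{4}$ times, and thus $\Vert V_{s}\Vert_{\ast}^{2}\leq Cs^{8}\sigma$. In the same way, since $|a_{k}^{2}-a_{j}^{2}|\leq C/s$ whenever $\omega_{jk}\neq0$,
\[
Z_{s}^{2}\leq Cs^{-2}s^{3}\sum_{j:x_{j}\in A_{p}}\sum_{k}\omega_{jk}^{2}.
\]
We have $x_{j}\in A_{p}$ if and only if $x_{p}\in A_{j}$, so each $j$ is counted for at most $Cs^{3}$ values of $p$. Lemma \ref{lem:curl} then gives $\Vert Z_{s}\Vert_{\ast}^{2}\leq Cs^{4}\sigma^{1/2}$.
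\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be the integer part of $\sigma^{-1/8}\wedge N^{1/(4+\eta)}$. It is enough to show that $m\leq CS^{-\eta}$ when $S\geq1$. Since $m\leq1$ and $N\leq nL^{2}$, there is nothing to prove if $S$ or $L$ is bounded by a constant. We can therefore assume that $S>s_{0}$. Because $S^{2}\leq(nL^{2})^{2/(4+\eta)}$ is of smaller order than $L$, we can also assume that \eqref{eq:fits} holds for all $s<S$.

Fix $p$. For $s_{0}\leq s<S$ let $\varepsilon_{s}\doteq1/(\pi\beta s)=2\eta/s$, and define the entire functions
\[
\Psi_{s}(\zeta)\doteq\exp\left(i\zeta-\varepsilon_{s}^{1/2}\zeta^{2}\right),\qquad\Phi_{s}(\zeta)\doteq\frac{\Psi_{s}(\zeta)-1}{\zeta}.
\]
Set $\zeta_{s}\doteq\varepsilon_{s}(B_{s}+i)$ and
\[
Y_{s}\doteq\Psi_{s}(\zeta_{s})-\varepsilon_{s}^{2}W_{s}\Phi_{s}^{\prime}(\zeta_{s}).
\]
By Lemma \ref{lem:shell}(ii), $-C\varepsilon_{s}\leq\varepsilon_{s}^{2}W_{s}\leq\varepsilon_{s}+C\varepsilon_{s}^{2}$. If $s_{0}$ is large enough, then Lemma \ref{lem:mult} in the appendix shows that at every point of the state space
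\begin{equation}
|\Phi_{s}(\zeta_{s})|+|\Phi_{s}^{\prime}(\zeta_{s})|\leq C,\qquad|Y_{s}|\leq1-\frac{\eta}{s}+Cs^{-3/2}.
\label{eq:Y}
\end{equation}
Consequently the functions
\[
F_{s}\doteq e^{i\theta_{p}}\prod_{t=s_{0}}^{s-1}Y_{t},\qquad s_{0}\leq s\leq S,
\]
satisfy $|F_{s}|\leq Cs^{-\eta}$.

We now show that $F_{s}$ can be replaced by $F_{s+1}$, up to a small error, in the expectation $E[\bar{M}F_{s}]$. For $t<s$, Lemma \ref{lem:shell}(i) shows that $Y_{t}$ is rotation invariant and involves only particles on which the coefficients of $D_{s}$ equal $1$. Hence $D_{s}Y_{t}=0$, and so $D_{s}F_{s}=iF_{s}$. The function
\[
G\doteq\varepsilon_{s}\Phi_{s}(\zeta_{s})F_{s}\bar{M}
\]
is a test function by Condition \ref{cond}(c). Using \eqref{eq:DB} and $\zeta_{s}\Phi_{s}(\zeta_{s})=\Psi_{s}(\zeta_{s})-1$,
\[
D_{s}G+B_{s}G=\left(Y_{s}-1+\varepsilon_{s}^{2}\Phi_{s}^{\prime}(\zeta_{s})Z_{s}\right)F_{s}\bar{M}+\varepsilon_{s}\Phi_{s}(\zeta_{s})F_{s}D_{s}\bar{M}.
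\]
We insert this into \eqref{eq:ibpshell}. Since $|D_{s}\bar{M}|\leq Cs^{4}/N$, the bounds \eqref{eq:Y} give
\[
\left|E[\bar{M}F_{s}]-E[\bar{M}F_{s+1}]\right|\leq Cs^{-\eta}\left(\frac{E|MZ_{s}|}{s^{2}}+\frac{E|MV_{s}|}{s}+\frac{s^{3}}{N}\right).
\]

Finally we sum over $s$ and average over $p$. The average of $E[\bar{M}F_{s_{0}}]$ is $m^{2}$, and $|E[\bar{M}F_{S}]|\leq CS^{-\eta}m$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:shell}(iii),
\begin{align*}
m^{2}&\leq CS^{-\eta}m+C\sum_{s=s_{0}}^{S-1}s^{-\eta}\left(m\sigma^{1/4}+ms^{3}\sigma^{1/2}+\frac{s^{3}}{N}\right)\\
&\leq Cm\left(S^{-\eta}+S\sigma^{1/4}+S^{4-\eta}\sigma^{1/2}\right)+\frac{CS^{4-\eta}}{N}.
\end{align*}
Our choice of $S$ ensures that $\sigma\leq S^{-8}$ and $N\geq S^{4+\eta}$. As $\eta\leq1$, we obtain $m^{2}\leq CmS^{-\eta}+CS^{-2\eta}$, and therefore $m\leq CS^{-\eta}$.
\end{proof}

\section{Large deviation properties of weakly driven flocks}
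\label{sec:LD}

The stationary law of a driven system is rarely known, and so it is useful to have a bound that refers only to the strength of the driving. We obtain one by relating $\sigma$ to the Donsker--Varadhan rate function \cite{donvar}.

In this section $b_{j}=-\partial_{j}H$ for a bounded measurable function $H(\xi,\theta)$, and Condition \ref{cond} is assumed. Given a probability measure $\mu_{0}$ for the environment, let $\mu$ be the probability measure proportional to $e^{-H}\mu_{0}(d\xi)d\theta$. Inner products and norms are those of $L^{2}(\mu)$, and
\[
\mathcal{E}(g)\doteq\sum_{j}\int(\partial_{j}g)^{2}d\mu.
\]
For real $g$ with $\Vert g\Vert=1$, this is the rate function of the undriven angular dynamics at the measure $g^{2}\mu$. Integration by parts in \eqref{eq:sigma}, together with $-4g\,\partial_{j}g\,G_{j}-g^{2}G_{j}^{2}\leq4(\partial_{j}g)^{2}$, gives
\begin{equation}
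N\sigma(g^{2}\mu)\leq4\mathcal{E}(g).
\label{eq:DV}
\end{equation}

Consider the Markov process with generator
\[
\mathcal{L}=\sum_{j}\left(\partial_{j}^{2}+(b_{j}+f_{j})\partial_{j}\right)+\mathcal{A}.
\]
The additional torques $f_{j}$ are arbitrary measurable functions that are smooth in $\theta$ and satisfy $|f_{j}|\leq\tau$. We take $\mathcal{A}$ to be the generator of a jump process with bounded rates, and assume that it is a bounded operator on $L^{2}(\mu)$ with
\begin{equation}
\langle g,\mathcal{A}g\rangle\leq\alpha N\Vert g\Vert^{2}
\label{eq:alpha}
\end{equation}
for some $\alpha\geq0$ and all real $g$. Jumps that preserve $\mu$ contribute nothing to $\alpha$. Let $M_{t}$ be the value of $M$ at time $t$.

\begin{proposition}
\label{prop:flock}
Suppose that $y\geq C\left((\alpha+\tau^{2})^{\eta/8}+N^{-\eta/(4+\eta)}\right)$, with $C$ sufficiently large. Then for all $T>0$,
\[
P_{\mu}\left(\frac{1}{T}\int_{0}^{T}|M_{t}|^{2}dt\geq y^{2}\right)\leq\exp\left(-cTNy^{8/\eta}\right).
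\]
For any initial law that is absolutely continuous with respect to $\mu$, the upper limit of this time average as $T\rightarrow\infty$ is almost surely at most $y^{2}$. In particular, $m(\nu)\leq y$ for every stationary law $\nu\ll\mu$.
\end{proposition}

\begin{proof}
For $\lambda>0$ let $\Theta$ be the supremum of $\langle g,\mathcal{L}g\rangle+\lambda N\langle g,|M|^{2}g\rangle$ over real $g$ in the domain of $\mathcal{L}$ with $\Vert g\Vert=1$. The operator $\mathcal{L}+\lambda N|M|^{2}$ is a bounded perturbation of the generator of the angular diffusion, and it generates the Feynman--Kac semigroup on $L^{2}(\mu)$. Along this semigroup the squared norm has logarithmic derivative at most $2\Theta$ (compare \cite[Appendix 1, Section 7]{kiplan}). Hence
\begin{equation}
E_{\mu}\exp\left(\lambda N\int_{0}^{T}|M_{t}|^{2}dt\right)\leq e^{T\Theta}.
\label{eq:FK}
\end{equation}
For $\Vert g\Vert=1$ and $\nu=g^{2}\mu$, \eqref{eq:alpha} and \eqref{eq:DV} imply
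\[
\langle g,\mathcal{L}g\rangle\leq-\mathcal{E}(g)+\tau\sqrt{N\mathcal{E}(g)}+\alpha N\leq N\left(-\frac{\sigma(\nu)}{8}+\alpha+\frac{\tau^{2}}{2}\right).
\]

Let $c_{1}=(2C_{1})^{-8/\eta}$, with $C_{1}$ as in Theorem \ref{thm:main}, and choose $\lambda=(c_{1}/8)(y/2)^{8/\eta-2}$. We take $C\geq4C_{1}$. If $m(\nu)\geq y/2$, then the finite size term in the theorem is at most $m(\nu)/2$, and so
\[
\sigma(\nu)\geq c_{1}m(\nu)^{8/\eta}\geq8\lambda m(\nu)^{2}.
\]
If instead $m(\nu)<y/2$, then $\lambda m(\nu)^{2}\leq\lambda y^{2}/4$. In both cases $\lambda m(\nu)^{2}-\sigma(\nu)/8\leq\lambda y^{2}/4$. Now $\lambda y^{2}$ is a constant multiple of $y^{8/\eta}$, and thus $\alpha+\tau^{2}\leq\lambda y^{2}/4$ when $C$ is large. It follows that $\Theta\leq N\lambda y^{2}/2$, and the first claim is a consequence of \eqref{eq:FK} and Chebyshev's inequality.

The Borel--Cantelli lemma along integer times, with $|M|\leq1$, gives the second claim under $P_{\mu}$, and hence under any absolutely continuous initial law. The last claim follows by taking expectations and using Fatou's lemma.
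\end{proof}

As an example, consider the hard-core alignment model of \cite{tas}. Let $\mu_{0}$ be the uniform distribution on configurations of $N$ points with mutual distances at least $1$, and
\[
H=-\sum_{j<k}J(|x_{j}-x_{k}|)\cos(\theta_{j}-\theta_{k}),
\]
where $J$ is bounded and has finite range. Condition \ref{cond} holds with constants that do not depend on $N$ or $L$. Let $\mathcal{A}_{0}$ be any jump generator with bounded rates that is reversible for $\mu$, such as Metropolis displacements of the disks. To add self-propulsion, let $\mathcal{T}_{j}$ be the map that moves disk $j$ by the vector $(\cos\theta_{j},\sin\theta_{j})$ if this respects the hard core, and does nothing otherwise. Set
\[
\mathcal{A}g=\mathcal{A}_{0}g+\gamma\sum_{j}(g\circ\mathcal{T}_{j}-g).
\]
On the set where the move is accepted, $\mathcal{T}_{j}$ is injective, preserves Lebesgue measure and changes $H$ by a bounded amount. Therefore $\Vert g\circ\mathcal{T}_{j}\Vert\leq C\Vert g\Vert$, with $C$ depending only on $J$, and \eqref{eq:alpha} holds with $\alpha=C\gamma$. By Proposition \ref{prop:flock}, the long run polar order of this flock is at most $C(\gamma+\tau^{2})^{\eta/8}$ in the limit $N\rightarrow\infty$, at any density and any positive noise level. The torques $f_{j}$ can describe, for instance, a nonmutual part of the alignment.

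\section{Optimality of the exponent}
\label{sec:sharp}

In this section we show that Theorem \ref{thm:main} cannot be improved by more than a factor $1+o(1)$ in the exponent. This remains so if $\nu$ is required to be stationary and $\sigma$ is replaced by the total entropy production.

\subsection{Two sliding layers}

Let $U_{\beta}$ be the Villain potential,
\[
e^{-U_{\beta}(t)}=\sum_{k\in\mathbb{Z}}e^{-\beta(t+2\pi k)^{2}/2}.
\]
It is smooth, and $U_{\beta}^{\prime\prime}\leq\beta$ because $\beta t^{2}/2-U_{\beta}(t)$ is the logarithm of a sum of exponentials of affine functions. Let $H_{\beta}(\theta)=\sum_{j\sim k}U_{\beta}(\theta_{j}-\theta_{k})$, where the sum is over the edges of the discrete torus $\mathbb{Z}_{L}^{2}$.

We take two layers of spins, $\theta^{A}$ and $\theta^{B}$, each indexed by $\mathbb{Z}_{L}^{2}$, so that $N=2L^{2}$. The environment is a displacement $\xi\in\mathbb{Z}_{L}^{2}$. Spin $j$ of layer $A$ is located at $j$, and spin $j$ of layer $B$ at $j+\xi$. For $h\in(0,1]$ the torques are $b=-\nabla_{\theta}H$, where
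\[
H(\xi,\theta)=H_{\beta_{A}}(\theta^{A})+H_{\beta_{B}}(\theta^{B})-h\sum_{j}\cos(\theta_{j}^{A}-\theta_{j-\xi}^{B}),
\]
and $\beta_{A}=\beta-\sqrt{\beta}$, $\beta_{B}=\sqrt{\beta}$. The bonds between the layers have length zero. Hence Condition \ref{cond} holds with $n=2$, $R=1$, stiffness $\beta$, and a constant $K$ that depends only on $\beta$.

The operator $\mathcal{A}$ in \eqref{eq:gen} moves $\xi$ to each of its four neighbors at rate $\lambda$. The process is an elliptic diffusion on a torus with irreducible switching. It has a unique stationary law $\nu_{\lambda}$, with a smooth positive density $\rho(\xi,\theta)$. Its total entropy production per particle $\sigma_{\mathrm{tot}}$ is given by
\[
N\sigma_{\mathrm{tot}}=E|v|^{2}+\frac{\lambda}{2}\sum_{\xi}\sum_{\xi^{\prime}\sim\xi}\int\left(\rho(\xi,\theta)-\rho(\xi^{\prime},\theta)\right)\log\frac{\rho(\xi,\theta)}{\rho(\xi^{\prime},\theta)}\,d\theta,
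\]
where $v=b-\nabla_{\theta}\log\rho$. The second term is nonnegative and equals $-E[\mathcal{A}\log\rho]$.

\begin{theorem}
\label{thm:sharp}
For every $\epsilon>0$ and all sufficiently large $\beta$, there is $c=c(\beta)>0$ with the following property. Let $h\in(0,1]$, let $L$ be a sufficiently large power of $2$, and let $\lambda$ be sufficiently large depending on $h$ and $L$. Then
\[
\sigma(\nu_{\lambda})\leq\sigma_{\mathrm{tot}}\leq4h^{2},\qquad m(\nu_{\lambda})\geq c\,(h^{2})^{(1+\epsilon)\eta/8}.
\]
\end{theorem}

Letting $L\rightarrow\infty$ and then $h\rightarrow0$, we see that no bound of the form $m\leq C\sigma_{\mathrm{tot}}^{(1+2\epsilon)\eta/8}+o_{N}(1)$ can hold for these steady states.

\subsection{Dissipation and order in the steady state}

The proof uses a lower bound for one layer in an external field $u\geq0$. Let $\langle\cdot\rangle_{\beta,u}$ denote expectation under the Gibbs measure on $\mathbb{Z}_{L}^{2}$ with weight $\exp(-H_{\beta}+u\sum_{j}\cos\theta_{j})$, and let $M$ be the mean spin of that layer. By symmetry $\langle M\rangle_{\beta,u}$ is real, and it is nondecreasing in $u$ and zero at $u=0$. Lemma \ref{lem:field} in the appendix shows that for large $\beta$ there are $c>0$ and $\kappa(\beta)=(1+o(1))/(8\pi\beta)$ such that, for each $u\in(0,1]$ and all large powers $L$ of $2$,
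\begin{equation}
\langle M\rangle_{\beta,u}\geq cu^{\kappa(\beta)}.
\label{eq:field}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $M_{A}$ and $M_{B}$ be the mean spins of the two layers. The average of $H$ over $\xi$ is
\[
\hat{H}(\theta)=H_{\beta_{A}}(\theta^{A})+H_{\beta_{B}}(\theta^{B})-hL^{2}\re(M_{A}\bar{M}_{B}).
\]
Each component of $b+\nabla\hat{H}$ has modulus at most $2h$.

We first bound the dissipation. Stationarity and integration by parts show that $E[v\cdot\nabla_{\theta}F]+E[\mathcal{A}F]=0$ for every smooth $F$. The choice $F=\log\rho$ gives $N\sigma_{\mathrm{tot}}=E[v\cdot b]$, and the choice $F=\hat{H}$ gives $E[v\cdot\nabla\hat{H}]=0$. Hence
\[
N\sigma_{\mathrm{tot}}=E[v\cdot(b+\nabla\hat{H})]\leq(N\sigma_{\mathrm{tot}})^{1/2}(4h^{2}N)^{1/2},
\]
which proves the first claim for every $\lambda$.

Next fix $L$ and $h$, and consider a weak limit point of $\nu_{\lambda}$ as $\lambda\rightarrow\infty$. Dividing the equation $E[\mathcal{L}F]=0$ by $\lambda$ shows that under this limit $\xi$ is uniform and independent of $\theta$. The same equation, for functions of $\theta$ alone, then shows that the law of $\theta$ is stationary for the diffusion with drift $-\nabla\hat{H}$. It is therefore the Gibbs measure $\hat{\nu}$ proportional to $e^{-\hat{H}}d\theta$. Since $m(\nu_{\lambda})\rightarrow m(\hat{\nu})$, it remains to bound $m(\hat{\nu})$ from below.

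Write $\kappa_{A}=\kappa(\beta_{A})$ and $\Gamma=\kappa(\beta_{A})+\kappa(\beta_{B})$, and take $\beta$ so large that $\Gamma<1/2$. Let $\mathcal{Z}$ be the expectation of $\exp(hL^{2}\re(M_{A}\bar{M}_{B}))$ for two independent layers in zero field. We use the Gibbs variational principle, with two independent layers in the field $u$ as the trial measure. Each layer has relative entropy at most $uL^{2}$ with respect to its zero field measure. By \eqref{eq:field}, for some $c_{2}\in(0,1]$,
\[
\log\mathcal{Z}\geq L^{2}\left(c_{2}hu^{\Gamma}-2u\right).
\]
We choose $u=(c_{2}h/3)^{1/(1-\Gamma)}$, so that $\log\mathcal{Z}\geq uL^{2}$. As $|M_{A}|\leq1$, it follows that for large $L$
\[
\hat{\nu}\left(h|M_{B}|\leq u/2\right)\leq e^{uL^{2}/2}/\mathcal{Z}\leq1/2.
\]

Given $\theta^{B}$, layer $A$ is a Villain model in a uniform field of strength $h|M_{B}|$ in the direction of $M_{B}$. This has two consequences under $\hat{\nu}$. The first is that $\re(M_{A}\bar{M}_{B})$ has nonnegative mean. The second, by \eqref{eq:field} and monotonicity in the field, is that
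\[
E|M_{A}|\geq\tfrac{1}{2}\langle M\rangle_{\beta_{A},u/2}\geq cu^{\kappa_{A}}.
\]
Therefore
\[
m(\hat{\nu})^{2}=\tfrac{1}{4}E|M_{A}+M_{B}|^{2}\geq\tfrac{1}{4}E|M_{A}|^{2}\geq ch^{2\kappa_{A}/(1-\Gamma)}.
\]
As $\beta\rightarrow\infty$ we have $\Gamma\rightarrow0$ and $\kappa_{A}=(1+o(1))\eta/4$. Thus $\kappa_{A}/(1-\Gamma)\leq(1+\epsilon)\eta/4$ for large $\beta$, and the second claim follows.
\end{proof}

\appendix

\section{Ancillary results}

\begin{lemma}
\label{lem:mult}
For each $A\geq1$ there are $\varepsilon_{0}\in(0,1)$ and $C$, depending only on $A$, such that the following holds for $0<\varepsilon\leq\varepsilon_{0}$. Let $\delta=\varepsilon^{1/2}$, $\Psi(\zeta)=e^{i\zeta-\delta\zeta^{2}}$ and $\Phi(\zeta)=(\Psi(\zeta)-1)/\zeta$. Then $\Phi$, $\Phi^{\prime}$ and $\Phi^{\prime\prime}$ are bounded by $C$ on the strip $|\im\zeta|\leq1$. If $\im\zeta=\varepsilon$ and $-A\varepsilon\leq y\leq\varepsilon+A\varepsilon^{2}$, then
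\[
|\Psi(\zeta)-y\Phi^{\prime}(\zeta)|\leq1-\varepsilon/2+C\varepsilon^{3/2}.
\]
\end{lemma}

\begin{proof}
On the strip $|\im\zeta|\leq2$ we have $|\Psi|\leq e^{6}$. Hence $|\Phi|\leq e^{6}+1$ there, where for $|\zeta|<1$ we use the maximum principle. Cauchy's estimates bound $\Psi^{\prime}$, $\Phi^{\prime}$ and $\Phi^{\prime\prime}$ on $|\im\zeta|\leq1$ by an absolute constant.

The function $\Phi^{\prime}+\Psi/2$ is thus bounded and Lipschitz on the smaller strip, and its value at $0$ is $-\delta$. Writing $\zeta=u+i\varepsilon$ and $q=|u|\wedge1$, we obtain
\[
|\Phi^{\prime}(\zeta)+\Psi(\zeta)/2|\leq C(\delta+q).
\]
We also have
\[
|\Psi(\zeta)|=e^{-\varepsilon+\delta\varepsilon^{2}}e^{-\delta u^{2}}\leq e^{-\varepsilon+\delta\varepsilon^{2}}\left(1-\delta q^{2}/2\right).
\]
For small $\varepsilon_{0}$, the number $e^{-\varepsilon+\delta\varepsilon^{2}}(1+y/2)$ lies between $1/2$ and $1-\varepsilon/2+C\varepsilon^{2}$. Since $\Psi-y\Phi^{\prime}=(1+y/2)\Psi-y(\Phi^{\prime}+\Psi/2)$,
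\[
|\Psi(\zeta)-y\Phi^{\prime}(\zeta)|\leq1-\frac{\varepsilon}{2}+C\varepsilon^{2}-\frac{\delta q^{2}}{4}+C\varepsilon(\delta+q).
\]
The proof is completed by noting that $C\varepsilon q-\delta q^{2}/4\leq C^{2}\varepsilon^{2}/\delta=C^{2}\varepsilon^{3/2}$.
\end{proof}

\begin{lemma}
\label{lem:field}
For all large $\beta$ there are $c>0$ and $\kappa(\beta)=(1+o(1))/(8\pi\beta)$ such that \eqref{eq:field} holds for each $u\in(0,1]$ and all sufficiently large powers $L$ of $2$.
\end{lemma}

\begin{proof}
We use two known results. The first is the theorem of Fr\"{o}hlich and Spencer \cite{frospe}, in the form stated in the introduction of \cite{garsep}. For large $\beta$, the unique translation invariant Gibbs state of the Villain model on $\mathbb{Z}^{2}$ satisfies
\[
\langle\cos(\theta_{0}-\theta_{x})\rangle\geq c|x|^{-\eta^{\ast}},\qquad x\neq0,
\]
where $c=c(\beta)>0$ and $\eta^{\ast}=(1+o(1))/(2\pi\beta)$ as $\beta\rightarrow\infty$. Every limit point of the zero field measures on $\mathbb{Z}_{L}^{2}$ is a translation invariant Gibbs state, and so they converge to this state.

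The second is the chessboard estimate \cite{fils}, \cite[Chapter 10]{frivel}. The Fourier coefficients of $e^{-U_{\beta}}$ are nonnegative, so the zero field measure is reflection positive with respect to lines that bisect edges. If $L/\ell$ is an even integer and $X$ is the sum of $\cos\theta_{j}$ over a box of side $\ell$, then the estimate gives
\[
\langle e^{uX}\rangle_{\beta,0}\leq\langle e^{uL^{2}\re M}\rangle_{\beta,0}^{\ell^{2}/L^{2}}.
\]

We can assume $\eta^{\ast}<1$. Let $\ell$ be the smallest power of $2$ with $u^{2}\ell^{4-\eta^{\ast}}\geq1$, so that $\ell\leq2u^{-2/(4-\eta^{\ast})}$. By rotation invariance $X$ is symmetric, and for large $L$
\[
\langle X^{2}\rangle_{\beta,0}=\frac{1}{2}\sum_{j,k}\langle\cos(\theta_{j}-\theta_{k})\rangle_{\beta,0}\geq c\ell^{4-\eta^{\ast}},
\]
where the sum is over the box. Hence $\langle e^{uX}\rangle_{\beta,0}\geq1+u^{2}\langle X^{2}\rangle_{\beta,0}/2\geq1+c$, and
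\[
\psi(u)\doteq L^{-2}\log\langle e^{uL^{2}\re M}\rangle_{\beta,0}\geq c\ell^{-2}\geq cu^{4/(4-\eta^{\ast})}.
\]
Since $\psi$ is convex and $\psi(0)=0$, we have $\langle M\rangle_{\beta,u}=\psi^{\prime}(u)\geq\psi(u)/u$. This is \eqref{eq:field} with $\kappa(\beta)=\eta^{\ast}/(4-\eta^{\ast})$.
\end{proof}

\end{document}
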